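\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Minimal models of solvmanifolds via a scalar Laplacian]
{Minimal models of solvmanifolds with local systems via a scalar Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{solvmanifold, minimal model, local system, unipotent hull, Cartan's formula}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\AG}{A^{\ast}(\g_{\C},\ad_{s})}
\newcommand{\AM}{A^{\ast}(M,\mathcal{O}_{\Ad_{s}|_{\Gamma}})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}[section]
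\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kasuya proved that the cochain complex of the Lie algebra of the unipotent hull is the minimal model of an algebra of differential forms on a solvmanifold with values in flat line bundles. We give a short direct proof. A sum of squares of Lie derivatives acts by zero on cohomology, and by Lie's theorem it is triangular with scalar Laplacians on the diagonal. We choose it to be invertible modulo the invariant forms. The proof needs no structure theory of lattices and no spectral sequence, and it does not assume the theorems of Nomizu and Mostow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is a simple proof of Kasuya's extension \cite{K1} of Nomizu's theorem \cite{Nom} from nilmanifolds to all solvmanifolds. We begin with the objects in its statement.

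Throughout, $G$ is a simply connected solvable Lie group of dimension $n$, with Lie algebra $\g$ and nilradical $\n\subset\g$. By \cite[Proposition 4.40, Lemma 4.41]{R} there is, up to isomorphism, exactly one linear $\R$-algebraic group $\mathbf H$ with an injective homomorphism $\psi:G\to\mathbf H(\R)$ satisfying the following, where $\mathbf U$ is the unipotent radical of $\mathbf H$:
\begin{enumerate}
\item the image of $\psi$ is Zariski-dense;
\item $\mathbf U$ contains its own centralizer in $\mathbf H$;
\item $\dim\mathbf U=n$.
\end{enumerate}
The groups $\mathbf H$ and $\mathbf U$ are the \emph{algebraic hull} and the \emph{unipotent hull} of $G$. We write $\fu$ for the complex Lie algebra of $\mathbf U$. Its cochain complex $\bigwedge\fu^{\ast}$ is a differential graded algebra (DGA). Since $\fu$ is nilpotent, this DGA is minimal in the sense of Sullivan \cite{Sul}.

\begin{construction}\label{con}
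By \cite[Proposition III.1.1]{DER}, $\n$ has a vector space complement $V$ in $\g$ with the following properties: the semi-simple parts $(\ad_{A})_{s}$, $A\in V$, annihilate $V$, commute with each other, and depend linearly on $A$. Put
\[
s_{A+Y}=(\ad_{A})_{s}\qquad(A\in V,\ Y\in\n).
\]
As $[\g,\g]\subset\n$, the map $\ad_{s}:X\mapsto s_{X}$ is a representation of $\g$ by commuting semi-simple derivations. It integrates to a representation $\Ad_{s}:G\to\mathrm{Aut}(\g)$, diagonalizable over $\C$. Let $\mathbf T\subset GL(\g_{\C})$ be the Zariski-closure of $\Ad_{s}(G)$.
\end{construction}

Each algebraic character $\alpha$ of $\mathbf T$ gives, through $\Ad_{s}$, a one-dimensional $\g$-module $V_{\alpha}$. The cochain complexes of $\g$ with these coefficients add up to a DGA
\[
\AG=\bigoplus_{\alpha}V_{\alpha}\otimes\bigwedge\g_{\C}^{\ast}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{K1}}; Theorem \ref{inv} below]\label{A}
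There is a quasi-isomorphism of DGAs $\bigwedge\fu^{\ast}\to\AG$.
\end{theorem}

Now let $\Gamma\subset G$ be a lattice, that is, a discrete cocompact subgroup. We write the solvmanifold as $M=\Gamma\backslash G$, so that left-invariant vector fields and forms descend to it. Each algebraic character $\beta$ of the Zariski-closure of $\Ad_{s}(\Gamma)$ gives a flat line bundle $E_{\beta}$ on $M$ with monodromy $\beta\circ\Ad_{s}|_{\Gamma}$. Hain's DGA \cite{Hai} is
\[
\AM=\bigoplus_{\beta}A^{\ast}(M,E_{\beta}).
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{K1}}; Theorem \ref{main} below]\label{B}
For every lattice $\Gamma$ of $G$ there is a quasi-isomorphism of DGAs
\[
\bigwedge\fu^{\ast}\to\AM.
\]
In particular $\AM$ has minimal model $\bigwedge\fu^{\ast}$.
\end{theorem}

The difficulty lies in passing from Theorem \ref{A} to Theorem \ref{B}. We know three earlier ways to deal with the lattice. The proof in \cite{K1} starts from Mostow's cohomology theorem \cite{Mos}, which has a Zariski-density hypothesis. It removes that hypothesis by changing both the lattice and the Lie group, with the help of Baues' rigidity theorem for infra-solvmanifolds \cite{B}. The shortest earlier argument known to us is in \cite{K2}. It uses Mostow's structure theorem to fiber $M$ over a torus, applies Nomizu's theorem to the fibers, and compares two spectral sequences. The usual proof of Nomizu's theorem is itself an induction with spectral sequences, based on Malcev's theory of lattices. The third approach \cite{K3,K4} treats all torsion-free virtually polycyclic groups. It is an induction on the rank that compares the Hochschild--Serre spectral sequences of discrete and of algebraic groups.

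We do not decompose $M$ or $\Gamma$ at all. By Cartan's formula, an operator $\sum_{k}L_{Z_{k}}^{2}$ with $Z_{k}\in\g$ is zero on the cohomology of the quotient complex
\[
\AM/\AG .
\]
So it is enough to find one such operator that is bijective on this quotient. Lie's theorem turns this into a question about functions (Lemma \ref{van}), which we answer by an integration by parts and Rellich's lemma (Proposition \ref{lap}). Basic facts on scalar elliptic operators thus replace all the results listed in the last paragraph. The only property of $\Gamma$ that we use is that $M$ is a closed manifold.

\begin{remark}
Proposition \ref{hull} is the semi-simple splitting description of the hull (see \cite{Aus} and \cite[Section 2]{K1}). The map and the weight argument of Section \ref{sinv} are Kasuya's \cite{K1,K2}. We include short proofs of both, so that no result of these papers is assumed. Lemma \ref{van} is a variant of the Casimir argument of Chevalley and Eilenberg \cite{CE}, with solvability in place of centrality. For nilpotent Lie algebras, Dixmier's vanishing theorem \cite{Dix} and Fainshtein's spectral mapping theorem for noncommutative polynomials \cite{F} are close relatives. The limit in Proposition \ref{lap} is of the adiabatic kind; for the Hodge Laplacian under such collapsing see Lott \cite{L}. Our contribution is the argument of Section \ref{smain}.
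\end{remark}

\section{Preliminaries on the unipotent hull}

A \emph{character} of $G$ means a smooth homomorphism $\alpha:G\to\C^{\ast}$, and $\dot\alpha:\g\to\C$ denotes its derivative. Choose a basis $e_{1},\dots,e_{n}$ of $\g_{\C}$ with $\Ad_{s}(g)e_{i}=\alpha_{i}(g)e_{i}$, and let $x_{1},\dots,x_{n}$ be the dual basis. For $I=\{i_{1}<\dots<i_{p}\}\subset\{1,\dots,n\}$ put
\[
x_{I}=x_{i_{1}}\wedge\dots\wedge x_{i_{p}},\qquad\alpha_{I}=\alpha_{i_{1}}\cdots\alpha_{i_{p}}.
\]

\begin{lemma}\label{tri}
For $X\in\g$ we have $s_{X}\g\subset\n$, and $\ad_{X}-s_{X}$ is nilpotent. The $\g$-module $\bigwedge\g_{\C}^{\ast}$ has a flag of submodules whose successive quotients are one-dimensional, with weights $-\dot\alpha_{I}$.
\end{lemma}

\begin{proof}
By Lie's theorem, $\ad(\g)$ is triangular in some basis of $\g_{\C}$. For $A\in V$ the operator $s_{A}$ is a polynomial in $\ad_{A}$ without constant term. So it maps $\g$ into $[\g,\g]\subset\n$, and it is triangular with the same diagonal as $\ad_{A}$. For $Y\in\n$ the diagonal of $\ad_{Y}$ is zero. Hence $\ad_{X}$ and $s_{X}$ have the same diagonal for all $X$, and the weights of $\ad$ are $\dot\alpha_{1},\dots,\dot\alpha_{n}$. Now pass to the dual and its exterior powers.
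\end{proof}

\begin{proposition}\label{hull}
The Lie algebra $\fu$ is isomorphic to $\g_{\C}$ with the bracket
\[
[X,Y]_{0}=[X,Y]-s_{X}Y+s_{Y}X,
\]
and $\Ad_{s}(G)$ preserves this bracket.
\end{proposition}

\begin{proof}
Let $\ft=\ad_{s}(\g)$. In $\ft\ltimes\g$ put $\widehat X=X-s_{X}$, so that $\widehat Y=Y$ for $Y\in\n$. Since $[X,Y]_{0}$ and $s_{X}Y$ lie in $\n$ for all $X,Y\in\g$, we have
\[
[\widehat X,\widehat Y]=\widehat{[X,Y]_{0}},\qquad[s_{X},\widehat Y]=\widehat{s_{X}Y}.
\]
Thus $\widehat\g\cong(\g,[\ ,\ ]_{0})$ is an ideal and $\ft\ltimes\g=\ft\ltimes\widehat\g$. The operator $[X,\,\cdot\,]_{0}$ maps $\g$ into $\n$ and equals $\ad_{X}-s_{X}$ on $\n$. So $\widehat\g$ is nilpotent, by Lemma \ref{tri} and Engel's theorem. Let $\mathbf U$ be the unipotent $\R$-algebraic group with real Lie algebra $\widehat\g$.

The elements of $\ft$ are derivations of $[\ ,\ ]_{0}$ with image in $\n$. Therefore $\Ad_{s}(G)$, and hence $\mathbf T$, preserves $[\ ,\ ]_{0}$ and acts trivially on $\g_{\C}/\n_{\C}$. Put $\mathbf H=\mathbf T\ltimes\mathbf U$. As $\mathbf T$ is a torus, $\mathbf U$ is the unipotent radical, and (3) holds. The inclusion $\g\subset\ft\ltimes\widehat\g$ integrates to a homomorphism $\psi:G\to\mathbf H(\R)$ whose $\mathbf T$-component is $\Ad_{s}$. We check the other conditions on the algebraic hull.

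The composite of $\psi$ with $\mathbf H\to\mathbf U/\exp\n_{\C}=\g_{\C}/\n_{\C}$ is the quotient map $G\to G/\exp\n=\g/\n$. On $\exp\n$ the map $\psi$ is injective, because the exponential map of $\mathbf U$ is. Hence $\psi$ is injective.

For $A\in V$ we have $[s_{A},\widehat A]=0$, so $A=s_{A}+\widehat A$ is the Jordan decomposition of $A$ in the Lie algebra of $\mathbf H$. The Lie algebra of the Zariski-closure of $\psi(G)$ is stable under Jordan decomposition \cite[\S4.4]{Bor}, so it contains $\widehat V+\n=\widehat\g$. This closure thus contains $\mathbf U$ and maps onto $\mathbf T$, which gives (1).

Finally, suppose that $tu$ centralizes $\mathbf U$, where $t\in\mathbf T$ and $u\in\mathbf U$. Then the action of $t$ on $\widehat\g_{\C}\cong\g_{\C}$ is both semi-simple and unipotent, so $t=1$. This gives (2).
\end{proof}

\section{Invariant forms and Cartan's formula}

For a complex $\g$-module $Q$ of any dimension, let $C^{\ast}(Q)=Q\otimes\bigwedge\g_{\C}^{\ast}$ be the cochain complex of $\g$ with coefficients in $Q$. Write $L_{X}$ for the action of $X\in\g$ on this tensor product of $\g$-modules. Cartan's formula
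\[
L_{X}=d\,i_{X}+i_{X}\,d
\]
shows that $L_{X}$ is a cochain map which is zero on cohomology.

We let $\g$ act by left-invariant vector fields on the complex-valued functions $C^{\infty}(G)$. For a submodule $Q\subset C^{\infty}(G)$, the complex $C^{\ast}(Q)$ consists of the forms $\sum f_{I}x_{I}$ on $G$ with $f_{I}\in Q$, and $d$ is the exterior derivative. A character $\alpha$ spans a submodule $\C\alpha$ of weight $\dot\alpha$.

\begin{lemma}\label{van}
Let $\Delta=\sum_{k}Z_{k}^{2}$ in the universal enveloping algebra, with $Z_{k}\in\g$. If $\Delta$ acts bijectively on $Q\otimes\C\alpha_{I}^{-1}$ for every $I$, then $C^{\ast}(Q)$ has zero cohomology.
\end{lemma}

\begin{proof}
By Lemma \ref{tri}, the $\g$-module $C^{\ast}(Q)$ has a finite filtration with quotients $Q\otimes\C\alpha_{I}^{-1}$. Hence $\Delta$ acts bijectively on $C^{\ast}(Q)$. It acts as the cochain map $\sum L_{Z_{k}}^{2}$. On cohomology it is therefore both bijective and zero.
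\end{proof}

We now write the two DGAs in this notation. Let $\Lambda$ be the group of characters of $G$ generated by $\alpha_{1},\dots,\alpha_{n}$, and let $\Lambda_{0}=\{\alpha\in\Lambda:\alpha|_{\Gamma}=1\}$. An algebraic character of a closed group of diagonal matrices is a Laurent monomial in the entries \cite[\S8.2]{Bor}, and it is determined by its values on a Zariski-dense subgroup. So the Zariski-closures of $\Ad_{s}(G)$ and $\Ad_{s}(\Gamma)$ have character groups $\Lambda$ and $\Lambda/\Lambda_{0}$ respectively.

For a character $\alpha$ of $G$ consider the $\g$-module
\[
F_{\alpha}=\{f\in C^{\infty}(G):f(\gamma g)=\alpha(\gamma)f(g)\text{ for }\gamma\in\Gamma,\ g\in G\}=\alpha\,C^{\infty}(M).
\]
It depends only on $\alpha|_{\Gamma}$. Forms on $M$ with values in the flat line bundle of monodromy $\alpha|_{\Gamma}$ are the forms $\omega$ on $G$ with $\gamma^{\ast}\omega=\alpha(\gamma)\omega$ for $\gamma\in\Gamma$. These are exactly the elements of $C^{\ast}(F_{\alpha})$. Thus
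\begin{equation}\label{two}
\begin{aligned}
\AG&=\bigoplus_{\alpha\in\Lambda}C^{\ast}(\C\alpha),\\
\AM&=\bigoplus_{\alpha\in\Lambda/\Lambda_{0}}C^{\ast}(F_{\alpha}).
\end{aligned}
\end{equation}
In both DGAs the product is the wedge product of forms on $G$. Hence the inclusions $\C\alpha\subset F_{\alpha}$ define a morphism of DGAs
\[
\phi:\AG\to\AM.
\]

\section{The minimal model of the invariant forms}\label{sinv}

We identify $\fu$ with $(\g_{\C},[\ ,\ ]_{0})$. No lattice is needed in this section.

\begin{theorem}\label{inv}
The algebra homomorphism
\[
\iota:\bigwedge\fu^{\ast}\to\AG,\qquad x_{I}\mapsto\alpha_{I}x_{I},
\]
is an injective quasi-isomorphism of DGAs.
\end{theorem}

\begin{proof}
Injectivity is clear. The forms $\alpha_{i}x_{i}$ are the components of the $\fu$-valued form $\theta$ on $G$ given by $\theta_{g}(X)=\Ad_{s}(g)X$ for $X\in\g$. We have
\[
(d\theta)_{g}(X,Y)=\Ad_{s}(g)\bigl(s_{X}Y-s_{Y}X-[X,Y]\bigr)=-[\theta_{g}(X),\theta_{g}(Y)]_{0},
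\]
so $\iota$ commutes with $d$.

Fix $\alpha\in\Lambda$. The finitely many linear forms $\dot\alpha-\dot\alpha_{I}$ vanish on $\n$. So there is $A\in V$ with $(\dot\alpha-\dot\alpha_{I})(A)\neq0$ whenever $\alpha_{I}\neq\alpha$. The finite-dimensional complex $C^{\ast}(\C\alpha)$ is the direct sum of the generalized eigenspaces of $L_{A}$. They are subcomplexes, and by Cartan's formula those with nonzero eigenvalue have zero cohomology. Since $s_{A}$ is the semi-simple part of $\ad_{A}$, the semi-simple part of $L_{A}$ multiplies $\alpha x_{I}$ by $(\dot\alpha-\dot\alpha_{I})(A)$. The generalized kernel of $L_{A}$ is therefore spanned by the $\alpha x_{I}$ with $\alpha_{I}=\alpha$. The sum of these spaces over all $\alpha\in\Lambda$ is the image of $\iota$.
\end{proof}

\section{Cohomology of Hain's DGA}\label{smain}

\subsection{An invertible Laplacian}
Let $\mu$ be the volume form on $M$ of total mass one that comes from a left-invariant form. For $X\in\g$ the exact form $L_{X}\mu$ is a constant multiple of $\mu$, so it is zero by Stokes' theorem. Hence $X$ is skew-symmetric on $C^{\infty}(M)$ for the $L^{2}$ inner product $\langle\ ,\ \rangle$. We use two standard facts about closed manifolds (see \cite[Chapter III, \S\S2 and 5]{LM}).
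\begin{itemize}
\item \emph{Fredholm alternative.} If $P$ is an elliptic differential operator on functions, with formal adjoint $P^{\ast}$, then $C^{\infty}(M)=P\,C^{\infty}(M)\oplus\ker P^{\ast}$.
\item \emph{Rellich's lemma.} A sequence of smooth functions that is bounded in $L^{2}$ together with its first derivatives has a subsequence converging in $L^{2}$.
\end{itemize}

The space $F_{\alpha}\cap\C$ of constant functions in $F_{\alpha}$ is $\C$ if $\alpha|_{\Gamma}=1$, and is $0$ otherwise.

\begin{proposition}\label{lap}
Let $S$ be a finite set of characters of $G$. There is a sum of squares $\Delta=\sum_{k}Z_{k}^{2}$, with $Z_{k}\in\g$, that acts bijectively on $F_{\alpha}/(F_{\alpha}\cap\C)$ for every $\alpha\in S$.
\end{proposition}

\begin{proof}
We may enlarge $S$ so that it is stable under $\alpha\mapsto\bar\alpha^{-1}$. Let $G'$ be the commutator subgroup of $G$, and consider the torus $K=G/\overline{\Gamma G'}$. Its character group $\widehat K$ is countable. We regard each $\chi\in\widehat K$ as a unitary character of $G$ and as a function on $M$.

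Choose a basis $X_{1},\dots,X_{n}$ of $\g$ such that
\begin{equation}\label{gen}
\sum_{i}(\dot\alpha+\dot\chi)(X_{i})^{2}\neq0\quad\text{for all }\chi\in\widehat K\text{ and all }\alpha\in S\text{ with }\alpha|_{\Gamma}\neq1.
\end{equation}
Almost every basis will do. Indeed $\alpha\chi\neq1$, so each of these countably many sums is a nonzero polynomial in $(X_{1},\dots,X_{n})\in\g^{n}$. Let $Y_{1},\dots,Y_{m}$ be a basis of $[\g,\g]$, and for a positive integer $t$ put
\[
\Delta_{t}=\sum_{i}X_{i}^{2}+\sum_{j}(tY_{j})^{2}.
\]
We show that $\Delta_{t}$ works for large $t$. Under the identification $F_{\alpha}=\alpha\,C^{\infty}(M)$, it becomes the elliptic operator
\[
P_{\alpha,t}=\sum_{i}\bigl(X_{i}+\dot\alpha(X_{i})\bigr)^{2}+t^{2}\sum_{j}Y_{j}^{2}
\]
on $C^{\infty}(M)$, whose formal adjoint is $P_{\bar\alpha^{-1},t}$.

If $\alpha|_{\Gamma}=1$, then $F_{\alpha}=C^{\infty}(M)$. On this space $\Delta_{t}$ is symmetric, and integration by parts shows that its kernel is $\C$. So $C^{\infty}(M)=\Delta_{t}C^{\infty}(M)\oplus\C$, and $\Delta_{t}$ is bijective on $C^{\infty}(M)/\C$.

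For the remaining $\alpha\in S$, by the Fredholm alternative and the symmetry of $S$, it suffices to prove that $P_{\alpha,t}$ is injective for all large $t$. Suppose instead that for infinitely many $t$ there is $h_{t}\in C^{\infty}(M)$ with $P_{\alpha,t}h_{t}=0$ and $\|h_{t}\|=1$. For $\chi\in\widehat K$, $X\in\g$ and $f\in C^{\infty}(M)$ we have $\langle Xf,\chi\rangle=\dot\chi(X)\langle f,\chi\rangle$. Hence
\[
0=\langle P_{\alpha,t}h_{t},\chi\rangle=\sum_{i}(\dot\alpha+\dot\chi)(X_{i})^{2}\,\langle h_{t},\chi\rangle,
\]
and by \eqref{gen} the function $h_{t}$ is orthogonal to $\widehat K$. Next write $\dot\alpha(X_{i})=p_{i}+\sqrt{-1}\,q_{i}$ with $p_{i},q_{i}$ real. The operators $X_{i}+\sqrt{-1}\,q_{i}$ are skew-symmetric, so the real part of $\langle P_{\alpha,t}h_{t},h_{t}\rangle=0$ reads
\[
\sum_{i}\|(X_{i}+\sqrt{-1}\,q_{i})h_{t}\|^{2}+t^{2}\sum_{j}\|Y_{j}h_{t}\|^{2}=\sum_{i}p_{i}^{2}.
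\]
The right side does not depend on $t$. So the $X_{i}h_{t}$ are bounded in $L^{2}$, and $Y_{j}h_{t}\to0$. By Rellich's lemma a subsequence of $(h_{t})$ converges in $L^{2}$ to a function $h$. It has norm one, is orthogonal to $\widehat K$, and satisfies $Y_{j}h=0$ as a distribution.

The $Y_{j}$ span the tangent spaces of the connected fibers of $G\to G/G'$. So $h$, lifted to $G$, comes from a locally square-integrable function on the vector group $G/G'$. The translations fixing that function form a closed subgroup containing the image of $\Gamma$. Thus $h$ comes from $L^{2}(K)$. The map $M\to K$ is $G$-equivariant, so it carries $\mu$ to Haar measure. All Fourier coefficients of $h$ on $K$ therefore vanish. This contradicts $\|h\|=1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
For every lattice $\Gamma$, the map $\phi$ is a quasi-isomorphism. Hence so is
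\[
\phi\circ\iota:\bigwedge\fu^{\ast}\to\AM.
\]
\end{theorem}

\begin{proof}
For $\alpha\in\Lambda$ let $W_{\alpha}\subset F_{\alpha}$ be the linear span of the coset $\alpha\Lambda_{0}$, and put $Q_{\alpha}=F_{\alpha}/W_{\alpha}$. Distinct characters are linearly independent. So by \eqref{two} the map $\phi$ is injective, with cokernel $\bigoplus_{\alpha\in\Lambda/\Lambda_{0}}C^{\ast}(Q_{\alpha})$. We must show that each $C^{\ast}(Q_{\alpha})$ has zero cohomology.

Fix $\alpha$, and take $\Delta$ from Proposition \ref{lap} for
\[
S=\{\alpha\alpha_{I}^{-1}:I\subset\{1,\dots,n\}\}.
\]
Let $\beta\in S$. Then $\Delta$ is bijective on $F_{\beta}/(F_{\beta}\cap\C)$. The subspace $W_{\beta}/(F_{\beta}\cap\C)$ is spanned by eigenvectors of $\Delta$, so $\Delta$ maps it onto itself. Hence $\Delta$ is bijective on the quotient $Q_{\beta}$. Multiplication of functions gives an isomorphism of $\g$-modules $Q_{\alpha}\otimes\C\alpha_{I}^{-1}\cong Q_{\alpha\alpha_{I}^{-1}}$. Lemma \ref{van} therefore applies to $Q_{\alpha}$, and $\phi$ is a quasi-isomorphism. The last assertion follows from Theorem \ref{inv}.
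\end{proof}

\section{Examples and remarks}

\begin{example}
Let $G$ be nilpotent. Then $\Lambda$ is trivial, and only the easy case $\alpha|_{\Gamma}=1$ of Proposition \ref{lap} is needed. The proof of Nomizu's theorem becomes the following. For any basis $X_{i}$ of $\g$, the operator $\sum L_{X_{i}}^{2}$ on $A^{\ast}_{\C}(M)/\bigwedge\g_{\C}^{\ast}$ is triangular, and each diagonal entry is the Laplacian $\sum X_{i}^{2}$ on $C^{\infty}(M)/\C$. So it is invertible. It is also null-homotopic, and the quotient has zero cohomology.
\end{example}

\begin{example}
Let $G=\R\ltimes\C$, where $u\in\R$ multiplies $z\in\C$ by $\alpha(u)=e^{2\pi\sqrt{-1}u}$, and let $\Gamma=\Z\times\Z[\sqrt{-1}]$. This is the standard case in which Mostow's density hypothesis fails: $M$ is a $3$-torus, while $\dim H^{1}(\g)=1$. Here $\Lambda=\Lambda_{0}$ is generated by $\alpha$, and $W_{1}$ is the space of trigonometric polynomials in $u$. The map $\iota$ sends $du$, $\alpha^{-1}dz$, $\alpha\,d\bar z$ to $du$, $dz$, $d\bar z$. In our proof the failure of density only enlarges the spaces $W_{\alpha}$, so it needs no separate treatment.
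\end{example}

\begin{remark}
The map $\phi\circ\iota$ respects the gradings by $\Lambda/\Lambda_{0}$, where $x_{I}$ has degree $\alpha_{I}\Lambda_{0}$. Its component of trivial degree shows that the span of the forms $\alpha_{I}x_{I}$ with $\alpha_{I}|_{\Gamma}=1$ computes $H^{\ast}(M,\C)$. This is the finite-dimensional model of \cite{K1} for the untwisted cohomology.
\end{remark}

\end{document}
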